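\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{algo}{Algorithm}

\newcommand{\pw}{\operatorname{pw}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\cl}{\operatorname{cl}}

\title{Pathwidth of Tournaments: an Optimal Approximation\\ and a Faster Exact Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pathwidth of a tournament, like its cutwidth and its degreewidth, uses the backward arcs of a vertex ordering to measure the distance to acyclicity. It is the parameter that governs topological containment in tournaments. The best known polynomial-time approximation ratio for it was $6$. In this paper we show that, under the Small Set Expansion Hypothesis, the optimal ratio is $2$.

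We first prove that computing the pathwidth of a tournament is NP-hard, and that under this hypothesis it is NP-hard to approximate it within $2-\varepsilon$. We then give a randomised polynomial-time $2$-approximation algorithm. It applies to every digraph of independence number $\alpha$ and runs in time $n^{O(\alpha)}$. For tournaments we also give a deterministic $(2+\varepsilon)$-approximation algorithm.

Finally, we show that an optimal ordering can be computed deterministically in time $2^k n^{O(\alpha)}$, where $k$ is the pathwidth. The previous dependence on $k$ was $2^{O(k\log k)}$, even for tournaments.
\end{abstract}

\section{Introduction}

A tournament is a digraph with exactly one arc between any two vertices. Many problems that are hard on tournaments are trivial on acyclic ones, and this has led to several measures of the distance to acyclicity. They are usually defined by ordering the vertices and looking at the \emph{backward arcs}, whose head comes before their tail. The minimum feedback arc set counts all backward arcs. Computing it is NP-hard~\cite{Alon,CTY}, but there is a polynomial-time approximation scheme~\cite{KS}. The cutwidth counts the backward arcs that enter a prefix of the ordering. It is polynomial on tournaments~\cite{Fradkin} and NP-hard on semicomplete digraphs, where two opposite arcs are allowed~\cite{BPP}. The degreewidth, introduced by Davot, Isenmann, Roy and Thiebaut~\cite{DIRT}, counts the backward arcs at a single vertex. These authors proved that it is NP-hard and gave a $3$-approximation, and Keeney and Lokshtanov~\cite{KL} showed that it is fixed-parameter tractable.

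The \emph{pathwidth} counts the distinct tails of the backward arcs that enter a prefix. Fradkin and Seymour~\cite{FS13} proved that a class of tournaments has bounded pathwidth if and only if it excludes the subdivisions of some fixed digraph, and they deduced a polynomial algorithm for topological containment. Tournaments of bounded pathwidth also have bounded clique-width~\cite{FP}. Hence many hard problems are tractable on them, including \textsc{Feedback Vertex Set}, which is NP-hard already at degreewidth one~\cite{DIRT}.

The complexity of computing this parameter has been less well understood. For semicomplete digraphs of pathwidth $k$, the algorithm of~\cite{FS13} finds a decomposition of width $O(k^2)$. Pilipczuk~\cite{Pil} obtained a polynomial-time $7$-approximation and an exact algorithm running in time $2^{O(k\log k)}n^2$. The ratio is improved to $6$ by Fomin and Pilipczuk~\cite{FP}. Kitsunai, Kobayashi and Tamaki~\cite{KKT} gave an exact algorithm with running time $(h+2k+1)^{2k}n^{O(1)}$ for digraphs in which every vertex has at most $h$ non-neighbours. For arbitrary digraphs, Tamaki~\cite{Tamaki} gave an $n^{O(k)}$ algorithm, and the Small Set Expansion Hypothesis (SSEH)~\cite{RS} rules out every constant approximation ratio~\cite{WAPL}. We know of no earlier hardness result for the pathwidth of tournaments.

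In this paper we determine the approximability of the pathwidth of tournaments, assuming SSEH for the lower bound. The main algorithm does not use the ordering by in-degrees on which the previous constant-factor algorithms rest. It therefore extends to digraphs of bounded independence number, a generalisation of tournaments studied in~\cite{FS15} for which we know of no earlier constant ratio.

The algorithm builds on three existing ideas. Shrinking a set of undecided vertices with the neighbourhood of a pivot goes back to Yannakakis~\cite{Yan}. Choosing the pivot at random, unless most candidates already belong to the solution, is the idea behind the $2$-approximation of Lokshtanov et al.~\cite{LMMPPS} for \textsc{Feedback Vertex Set}. Vertex covers of the arcs crossing a cut are used in~\cite{Pil}, and they account for a factor $2$ in Razgon's comparison of pathwidth with matching width~\cite{Razgon}. Our main new step is to link independently sampled cuts so that the undecided vertices and the vertex covers share a single factor $2$.

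\medskip
\noindent\textbf{Results and organization of the paper}

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:hard}, we prove that the pathwidth of tournaments is NP-hard (Theorem~\ref{th:np}) and that, under SSEH, no ratio below $2$ is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{th:sse}).

Then, in Section~\ref{sec:approx}, we prove our main result: a randomised $2$-approximation running in time $n^{O(\alpha)}$ on digraphs of independence number at most $\alpha$ (Theorem~\ref{th:main}). We also give a deterministic $(2+\varepsilon)$-approximation for semicomplete digraphs (Theorem~\ref{th:det}).

Finally, in Section~\ref{sec:exact}, we compute the pathwidth exactly in time $2^kn^{O(\alpha)}$ (Theorem~\ref{th:exact}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Digraphs have no loops and no parallel arcs, but they may have \emph{digons}, that is, pairs of opposite arcs. Unless stated otherwise, $D$ is a digraph with vertex set $V$ and $n=|V|\ge2$. It is \emph{semicomplete} if any two vertices are joined by at least one arc. Its \emph{independence number} is the largest size of a set that spans no arc. Thus the semicomplete digraphs are those of independence number one.

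For $A\subseteq V$, let $N^-[A]$ consist of $A$ and all in-neighbours of vertices of $A$. We define $N^+[A]$ in the same way with out-neighbours, and we write $N^-[v]$ for $N^-[\{v\}]$. The in-degree of $v$ is $d^-(v)$. Let
\[
\partial A=N^-[A]\setminus A\qquad\text{and}\qquad f(A)=|\partial A|=|N^-[A]|-|A|.
\]
Since $|N^-[A]|$ is a coverage function, $f$ is submodular: $f(A\cap A')+f(A\cup A')\le f(A)+f(A')$.

\begin{definition}
The \emph{prefixes} of an ordering $\langle v_1,\dots,v_n\rangle$ of $V$ are the sets $A_i=\{v_1,\dots,v_i\}$, for $0\le i\le n$. The \emph{width} of the ordering is $\max_i f(A_i)$. The \emph{pathwidth} $\pw(D)$ is the minimum width of an ordering.
\end{definition}

This is the definition by vertex separation. It is equivalent to the definition by path decompositions~\cite{Kin,YC}, and the sets $\{v_i\}\cup\partial A_i$ are the bags of a decomposition of the same width. The pathwidth of an undirected graph is that of the digraph obtained by replacing its edges with digons.

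A \emph{separation} is a partition $(A,S,B)$ of $V$, with parts possibly empty, such that no arc goes from $B$ to $A$. Every set $A$ defines a separation $(A,\partial A,V\setminus N^-[A])$. Given an ordering, we denote by $\Sigma_i=(A_i,S_i,B_i)$ the separation defined by the prefix $A_i$.

\subsection{Links to other parameters}

The pathwidth is at most the cutwidth, since a set of arcs has at most as many tails as elements. It is also at most the size of any feedback vertex set $F$: take a topological ordering of $D-F$, followed by $F$.

Pathwidth and degreewidth are incomparable. There are tournaments with a feedback vertex set of size one and arbitrarily large degreewidth~\cite{DIRT}. In the other direction, we have the following.

\begin{observation}
There are tournaments of degreewidth one and arbitrarily large pathwidth.
\end{observation}

\begin{proof}
Take an ordering made of three consecutive blocks $F,M,L$ of size $m$, whose backward arcs form a perfect matching from $L$ to $F$. Any ordering of this tournament has a prefix $A$ with exactly $\lceil m/2\rceil$ vertices of $M$. If $A$ meets $L$, then $M\setminus A\subseteq\partial A$. Otherwise every arc of the matching has an end in $\partial A$, because $F\subseteq N^-[A]$. In both cases $f(A)\ge\lfloor m/2\rfloor$.
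\end{proof}

\section{Computational complexity}\label{sec:hard}

Both lower bounds are first proved for semicomplete digraphs, so we begin by showing how to remove digons.

\subsection{From semicomplete digraphs to tournaments}

We use a pseudorandom blow-up, as in the hardness proofs for feedback arc sets in tournaments~\cite{Alon,CTY}.

\begin{construction}\label{con:blow}
Let $D$ be a semicomplete digraph on $n$ vertices, and let $N$ be the smallest power of $4$ with $\sqrt N>8n$. We construct a tournament $T$ as follows.
\begin{itemize}
\item Replace every vertex $u$ by a class $K_u$, which is a copy of the vector space over $\mathbb F_2$ with $N$ elements. Fix a total order $<$ on the union of the classes.
\item If $(u,v)$ is an arc of $D$ and $(v,u)$ is not, direct all arcs from $K_u$ to $K_v$.
\item For every remaining pair $x<y$, add the arc $(x,y)$ if the inner product $x\cdot y$ is $0$, and the arc $(y,x)$ otherwise.
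\end{itemize}
\end{construction}

\begin{lemma}\label{lem:blow}
In Construction~\ref{con:blow}, we have $\pw(D)=\lfloor \pw(T)/N\rfloor$.
\end{lemma}

\begin{proof}
Let $k=\pw(D)$ and $\theta=4\sqrt N$. We first prove the following property.
\begin{quote}
$(*)$ If $u=v$ or $(u,v)$ is an arc of $D$, and if $Q\subseteq K_u$ and $P\subseteq K_v$ are disjoint sets of size $\theta$, then $T$ has an arc from $Q$ to $P$.
\end{quote}
This is clear if all arcs go from $K_u$ to $K_v$. Otherwise, by comparing medians, we find $Q'\subseteq Q$ and $P'\subseteq P$ of size $\theta/2$ such that one of them entirely precedes the other in $<$. Suppose that no arc goes from $Q'$ to $P'$. Then the inner product is constant on $Q'\times P'$, so the differences of elements of $Q'$ and the differences of elements of $P'$ span orthogonal subspaces. This gives $|Q'||P'|\le N$, whereas $\theta^2/4=4N$. Hence $(*)$ holds.

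For the upper bound, list the classes following an optimal ordering $\langle v_1,\dots,v_n\rangle$ of $D$. If a prefix $P$ ends in $K_{v_i}$, then $\partial P$ lies in the classes of $\{v_i\}\cup\partial A_i$ and misses the last vertex of $P$. Thus $\pw(T)<N(k+1)$.

For the lower bound, take an optimal ordering of $T$. Order the vertices of $D$ as $\langle v_1,\dots,v_n\rangle$ according to the position of the $\theta$-th vertex of their class. Choose $i\ge 1$ with $f(A_i)\ge k$, and let $P$ be the prefix in $T$ that ends with the $\theta$-th vertex of $K_{v_i}$. Every class of $A_i$ has at least $\theta$ vertices in $P$. Let $u\in\{v_i\}\cup\partial A_i$. At most $\theta$ vertices of $K_u$ are in $P$, and by $(*)$ fewer than $\theta$ of the others have no arc to $P$. Therefore
\[
\pw(T)\ge (N-2\theta)(k+1)\ge N(k+1)-8n\sqrt N>Nk. \qedhere
\]
\end{proof}

\subsection{NP-hardness}

The next construction is a directed version of the cobipartite graphs used by Arnborg, Corneil and Proskurowski~\cite{ACP}.

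\begin{construction}\label{con:bip}
Let $G$ be a bipartite graph with sides $L$ and $R$, both of size $m$. We construct a semicomplete digraph $D(G)$ on $L\cup R$ as follows.
\begin{itemize}
\item Join any two vertices of the same side by a digon.
\item Add all arcs from $L$ to $R$.
\item For every edge $xy$ of $G$ with $x\in L$ and $y\in R$, add the arc $(y,x)$.
\end{itemize}
\end{construction}

For $A\subseteq L$, let $N_G(A)\subseteq R$ be its set of neighbours in $G$. The \emph{excess} $\exc(G)$ is the minimum, over the orderings of $L$, of the maximum of $|N_G(A)|-|A|$ over the nonempty prefixes $A$. Note that $\exc(G)\ge-1$.

\begin{lemma}\label{lem:bip}
We have $\pw(D(G))=m+\exc(G)$.
\end{lemma}

\begin{proof}
If $\emptyset\ne A\subseteq L$, then $f(A)=m+|N_G(A)|-|A|$. If $A$ meets $R$, then $f(A)=2m-|A|$. So an optimal ordering of $L$, followed by $R$, has width at most $m+\exc(G)$.

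Conversely, consider an ordering of $D(G)$ of width $w$, and let $j$ be the number of vertices before the first vertex of $R$. Then $w\ge2m-j-1$. Let $A$ be a nonempty prefix of the induced ordering of $L$. If $|A|\le j$, then $A$ is a prefix of the whole ordering, so $m+|N_G(A)|-|A|\le w$. If $|A|>j$, then $m+|N_G(A)|-|A|\le2m-j-1\le w$.
\end{proof}

\begin{theorem}\label{th:np}
Given a tournament $T$ and an integer $k$, it is NP-complete to decide whether $\pw(T)\le k$.
\end{theorem}

\begin{proof}
An ordering is a certificate. Computing the pathwidth of an undirected graph $H$ is NP-hard~\cite{ACP,Kin}. Let $L$ and $R$ be two copies of $V(H)$, and join $x\in L$ to $y\in R$ in $G$ if they are equal or adjacent in $H$. Then $|N_G(A)|-|A|$ is the number of vertices of $H$ outside $A$ with a neighbour in $A$, so $\exc(G)=\pw(H)$. We conclude with Lemmas~\ref{lem:bip} and~\ref{lem:blow}.
\end{proof}

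\subsection{Hardness of approximation}

We use SSEH only through the following result of Manurangsi. It is stated in~\cite{Man} for bicliques, and we state it for the bipartite complement.

\begin{theorem}[\cite{Man}]\label{th:man}
Assume SSEH, and let $\delta>0$. Given a bipartite graph $G_0$ with sides $L$ and $R$ of size $q$, it is NP-hard to distinguish between the following cases.
\begin{enumerate}
\item[(a)] There are sets $L_0\subseteq L$ and $R_0\subseteq R$ of size at least $(\frac12-\delta)q$ with no edge between them.
\item[(b)] There is an edge between any two sets $P\subseteq L$ and $Q\subseteq R$ of size at least $\delta q$.
\end{enumerate}
\end{theorem}

A small excess requires a whole chain of pairs without edges, as in the scheduling instances of Bansal and Khot~\cite{BK}. We obtain such a chain by taking a tensor power.

\begin{theorem}\label{th:sse}
Assume SSEH. For every $\varepsilon>0$, it is NP-hard to approximate the pathwidth of a tournament within a factor $2-\varepsilon$.
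\end{theorem}

\begin{proof}
Let $t$ be a large constant, let $\delta=1/t^2$, and let $G_0$ be an instance of Theorem~\ref{th:man}. We may assume that $q$ is large compared with $1/\delta$. Let $G$ have sides $L^t$ and $R^t$, two tuples being adjacent if they are adjacent in $G_0$ in every coordinate. Put $m=q^t$.

In case (a), we may assume that $|L_0|=|R_0|=pq$ with $|p-\frac12|\le\delta$. For $x\in L^t$, let $a(x)$ be the number of its coordinates in $L_0$. For $y\in R^t$, let $b(y)$ be the number of its coordinates outside $R_0$. If $xy$ is an edge, then $b(y)\ge a(x)$. Order $L^t$ by decreasing value of $a$. If a prefix $A$ ends with a vertex of value $j$, then
\[
|N_G(A)|-|A|\le|\{y: b(y)\ge j\}|-|\{x:a(x)>j\}|.
\]
For uniformly random tuples, $a$ and $b$ are binomial with parameters $(t,p)$ and $(t,1-p)$. Each is within total variation distance $t\delta=1/t$ of the binomial distribution with parameters $(t,\frac12)$, which gives probability at most $1/\sqrt t$ to any value. Hence $\exc(G)\le(1/\sqrt t+2/t)m$.

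In case (b), we show by induction on $j\ge1$ that any sets $P\subseteq L^j$ and $Q\subseteq R^j$ of density at least $j\delta$ contain tuples that are adjacent in every coordinate. The case $j=1$ is the hypothesis. For $j>1$, let $P_1\subseteq L$ be the set of first coordinates whose fibre in $P$ has density at least $(j-1)\delta$. The density of $P$ is at most that of $P_1$ plus $(j-1)\delta$, so $P_1$ has density at least $\delta$. Define $Q_1$ in the same way. There is an edge between $P_1$ and $Q_1$, and we apply the induction hypothesis to the fibres of its ends. Taking $j=t$, every subset of $L^t$ of size $\lceil m/t\rceil$ has more than $m-m/t$ neighbours. Hence $\exc(G)\ge(1-2/t)m-1$.

By Lemma~\ref{lem:bip}, the pathwidth of $D(G)$ is at most $(1+1/\sqrt t+2/t)m$ in case (a) and at least $(2-2/t)m-1$ in case (b). By Lemma~\ref{lem:blow}, the pathwidths of the corresponding tournaments differ by a factor greater than $2-\varepsilon$ when $t$ and $q$ are large enough.
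\end{proof}

\section{An approximation algorithm to compute pathwidth}\label{sec:approx}

We cannot expect to find the separations of an optimal ordering. We find instead partitions that make no mistake on $A_i$ and $B_i$, but may leave some vertices undecided. We then join these partitions by moving one vertex at a time, and we turn the resulting walk into an ordering.

\subsection{Sampling containers}

\begin{definition}
A \emph{state} is a partition $s=(X,Z,Y)$ of $V$, with parts possibly empty. We call $X$ and $Y$ its \emph{sides} and $Z$ its \emph{middle}. It \emph{agrees} with a separation $(A,S,B)$ if $X\cap B=\emptyset$ and $Y\cap A=\emptyset$. It is a \emph{container} for $(A,S,B)$ if in addition $|Z\setminus S|\le|Z|/8$, that is, $|Z\cap S|\ge7|Z\setminus S|$.
\end{definition}

A \emph{left pivot} at $v\in Z$ moves $N^-[v]\cap Z$ to $X$. A \emph{right pivot} at $v\in Z$ moves $N^+[v]\cap Z$ to $Y$. Since no arc goes from $B$ to $A$, agreement is preserved by a left pivot at a vertex of $A$ and by a right pivot at a vertex of $B$.

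\begin{algo}[\texttt{Sample}]
Start from $(X,Z,Y)=(\emptyset,V,\emptyset)$. While $Z\neq\emptyset$, pick $v\in Z$ uniformly at random and do one of the following, each with probability $1/3$: leave the loop, make a left pivot at $v$, or make a right pivot at $v$. Return the final state.
\end{algo}

\begin{lemma}\label{lem:sample}
Let $D$ have independence number at most $\alpha$, and let $h=\lfloor64\alpha\ln n\rfloor+1$. For every separation of $D$, \texttt{Sample} returns a container for it with probability at least $p:=48^{-h}/3=n^{-O(\alpha)}$.
\end{lemma}

\begin{proof}
Fix a separation $(A,S,B)$. The initial state agrees with it. Suppose that the current state agrees with it and is not a container, and let $t=|Z|/(64\alpha)$.

Let $Q$ be the set of vertices $u\in Z$ with $|N^-[u]\cap Z|<t$. If $Q$ is nonempty, it spans fewer than $(t-1)|Q|$ arcs, so its underlying graph has average degree less than $2t-2$. By Tur\'an's theorem, $\alpha\ge|Q|/(2t-1)$. Hence $|Q|\le2\alpha t=|Z|/32$. The same bound holds for out-neighbourhoods.

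Since $|Z\setminus S|>|Z|/8$, at least $|Z|/16$ vertices $v\in Z\cap(A\cup B)$ satisfy both $|N^-[v]\cap Z|\ge t$ and $|N^+[v]\cap Z|\ge t$. With probability at least $1/48$, the algorithm picks such a vertex and makes a left pivot if $v\in A$ or a right pivot if $v\in B$. This preserves agreement and multiplies $|Z|$ by at most $1-1/(64\alpha)$.

After $h$ such rounds the middle would be empty, and an agreeing state with empty middle is a container. So a container is reached with probability at least $48^{-h}$. It is then returned with probability at least $1/3$.
\end{proof}

\subsection{From walks to orderings}

For a state $s=(X,Z,Y)$, let $\tau(s)$ be the minimum size of a subset of $X\cup Y$ that meets every arc from $Y$ to $X$. This is a vertex cover problem in a bipartite graph, so a minimum set can be found in polynomial time. We define
\[
\cost(s)=|Z|+2\tau(s).
\]
Two states are \emph{adjacent} if one is obtained from the other by moving a single vertex from a side to the middle. A \emph{walk} is a sequence of states in which consecutive states are adjacent. It is \emph{complete} if it goes from $(\emptyset,\emptyset,V)$ to $(V,\emptyset,\emptyset)$.

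We first recall the uncrossing argument of Bienstock and Seymour~\cite{BS} (see~\cite{Barat} for digraphs). We include the proof because we need it to be algorithmic.

\begin{lemma}\label{lem:uncross}
Let $\emptyset=Q_0,Q_1,\dots,Q_m=V$ be sets with $|Q_{j+1}\setminus Q_j|\le1$ for all $j<m$ and $f(Q_j)\le w$ for all $j$. An ordering of width at most $w$ can be computed in time polynomial in $n$ and $m$.
\end{lemma}

\begin{proof}
Suppose that $Q_j\not\subseteq Q_{j+1}$, so that $0<j<m-1$. If $f(Q_j\cap Q_{j+1})<f(Q_j)$, replace $Q_j$ by $Q_j\cap Q_{j+1}$. Otherwise submodularity gives $f(Q_j\cup Q_{j+1})\le f(Q_{j+1})$, and we replace $Q_{j+1}$ by $Q_j\cup Q_{j+1}$. Both operations preserve the hypotheses and decrease the integer $\sum_j\big((n+1)f(Q_j)-|Q_j|\big)$. After $O(mn^2)$ operations the sets are nested, and they are then the prefixes of an ordering, possibly with repetitions.
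\end{proof}

\begin{lemma}\label{lem:walk}
Given a complete walk whose states have cost at most $w+1$, an ordering of width at most $w$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
For each state $(X,Z,Y)$ of the walk, compute a minimum set $C$ meeting the arcs from $Y$ to $X$, and let $P=X\setminus C$. Then $N^-[P]\subseteq X\cup Z\cup C$. For the first state $P=\emptyset$, and for the last one $P=V$.

Consider consecutive states $s$ and $s'$, and use primes for the sets of $s'$. Let $M=Z\cup Z'\cup C\cup C'$. Since $|Z\cup Z'|=(|Z|+|Z'|+1)/2$, we have
\[
|M|\le\frac{\cost(s)+\cost(s')+1}{2}\le w+\frac32,
\]
and so $|M|\le w+1$. The two states coincide outside $M$. Let $I=X\setminus M=X'\setminus M$. Then $I\subseteq P\cap P'$ and $N^-[P\cup P']\subseteq I\cup M$. In particular $P'\setminus P\subseteq M$. Every set $Q$ with $P\subsetneq Q\subseteq P\cup P'$ thus contains $I$ and meets $M$. It satisfies $\partial Q\subseteq M\setminus Q$, and hence $f(Q)\le w$.

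We now build a sequence of sets, starting with $\empty set$\unskip. For each step of the walk, from $s$ to $s'$, write $P'\setminus P=\{x_1,\dots,x_r\}$ and append the sets $P\cup\{x_1,\dots,x_j\}$ for $j=1,\dots,r$. By induction, after this step the last set of the sequence contains $P'$. So every set has at most one element outside its predecessor, and the final set is $V$. We conclude with Lemma~\ref{lem:uncross}.
\end{proof}

\subsection{Linking two states}

For $S,W\subseteq V$, define the \emph{surplus} $\sur_S(W)=|W\cap S|-|W\setminus S|$. The next observation shows how the factor $2$ is shared. A vertex of $S$ costs one in the middle and up to two elsewhere, and the saving pays for one vertex that is in the middle without being in $S$.

\begin{observation}\label{obs:cost}
If $s=(X,Z,Y)$ agrees with a separation $(A,S,B)$, then $\cost(s)\le2|S|-\sur_S(Z)$.
\end{observation}

\begin{proof}
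An arc from $Y$ to $X$ has its tail in $B\cup S$ and its head in $A\cup S$, so it has an end in $S\setminus Z$. Thus $\cost(s)\le|Z|+2|S\setminus Z|=2|S|-\sur_S(Z)$.
\end{proof}

We need to keep the surplus large along a walk without knowing $S$. Fix an arbitrary order on $V$. A \emph{rotation} of a set is a cyclic shift of the list of its elements in this order.

\begin{definition}
A \emph{route} from $s=(X,Z,Y)$ to $s'=(X',Z',Y')$ is a walk made of three phases.
\begin{enumerate}
\item Move the vertices of $Z'\setminus Z$ to the middle, following a rotation of $Z'\setminus Z$.
\item Take the vertices of $(X\cap Y')\cup(Y\cap X')$ in the fixed order. Move each one to the middle and then to its side in $s'$.
\item Move the vertices of $Z\setminus Z'$ to their sides in $s'$, following a rotation of $Z\setminus Z'$ backwards.
\end{enumerate}
\end{definition}

There are at most $n^2$ routes from $s$ to $s'$, and each has at most $2n+1$ states.

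\begin{lemma}\label{lem:route}
If $s$ and $s'$ agree with a separation $(A,S,B)$, then there is a route from $s$ to $s'$ on which every state has cost at most
\[
2|S|-\min\{\sur_S(Z),\ \sur_S(Z'),\ \sur_S(Z\cup Z')\}.
\]
\end{lemma}

\begin{proof}
On a route, every vertex is in the middle or on a side that it occupies in $s$ or in $s'$. So all states of the route agree with $(A,S,B)$. By Observation~\ref{obs:cost}, it suffices to bound the surplus of their middles from below.

We use the cycle lemma: every set $W$ has a rotation whose initial segments all have surplus at least $\min\{0,\sur_S(W)\}$. Indeed, let $c_j$ be the surplus of the first $j$ elements of $W$, for $0\le j\le|W|$, and start the rotation just after an index $j$ that minimises $c_j$. The surplus of an initial segment is then either $c_\ell-c_j\ge0$ or $\sur_S(W)+c_\ell-c_j\ge\sur_S(W)$, for some $\ell$.

Choose such rotations for $Z'\setminus Z$ and $Z\setminus Z'$. In the first phase, the middle is the union of $Z$ and an initial segment, so its surplus is at least $\min\{\sur_S(Z),\sur_S(Z\cup Z')\}$. In the third phase, it is at least $\min\{\sur_S(Z'),\sur_S(Z\cup Z')\}$ for the same reason. A vertex moved in the second phase is neither in $A$ nor in $B$, because both $s$ and $s'$ agree with the separation. It is therefore in $S$, and the surplus in this phase is at least $\sur_S(Z\cup Z')$.
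\end{proof}

\subsection{The algorithm}

For a state $s$ and a vertex $v$, let $s^v$ be the state obtained by moving $v$ to the middle. If $v$ is already there, then $s^v=s$.

\begin{algo}[\texttt{Assemble}]
The input is $D$ and a list $\mathcal C$ of states.
\begin{enumerate}
\item Add $(\emptyset,\emptyset,V)$ and $(V,\emptyset,\emptyset)$ to $\mathcal C$.
\item Let $\mathcal H$ consist of $\mathcal C$ and all states on all routes from $s^v$ to $(s')^v$, for all $s,s'\in\mathcal C$ and $v\in V$.
\item Find a complete walk within $\mathcal H$ that minimises the largest cost of its states.
\item Return the ordering obtained from this walk by Lemma~\ref{lem:walk}.
\end{enumerate}
\end{algo}

The routes between the two added states ensure that a complete walk exists. The third step is a bottleneck path problem, so the running time is polynomial in $n$ and $|\mathcal C|$.

\begin{lemma}\label{lem:assemble}
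Let $\langle v_1,\dots,v_n\rangle$ be an ordering of width $k$. Suppose that, for every $0<i<n$, the list $\mathcal C$ contains a state $s_i=(X_i,Z_i,Y_i)$ that agrees with $\Sigma_i$.
\begin{enumerate}
\item[(a)] If every $s_i$ is a container for $\Sigma_i$, then \texttt{Assemble} returns an ordering of width at most $2k$.
\item[(b)] If $|Z_i\setminus S_i|\le e$ for every $i$, where $e\ge0$ is an integer, then it returns an ordering of width at most $2k+2e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=0$ in case (a). The states $s_0=(\emptyset,\emptyset,V)$ and $s_n=(V,\emptyset,\emptyset)$ satisfy the hypotheses for $i=0$ and $i=n$. In both cases $\sur_{S_i}(Z_i)\ge-e$, so $\cost(s_i)\le2k+e$ by Observation~\ref{obs:cost}. By Lemma~\ref{lem:walk}, it suffices to find in $\mathcal H$, for each $1\le i\le n$, a walk from $s_{i-1}$ to $s_i$ whose states have cost at most $2k+2e+1$.

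Let $v=v_i$ and $S=S_i\cup\{v\}$. Then $(A_{i-1},S,B_i)$ is a separation, $|S|\le k+1$, and $S_{i-1}\cup S_i\subseteq S$. Since $A_{i-1}\subseteq A_i$ and $B_i\subseteq B_{i-1}$, both $s_{i-1}^v$ and $s_i^v$ agree with this separation. Their middles are $Z=Z_{i-1}\cup\{v\}$ and $Z'=Z_i\cup\{v\}$. We claim that
\[
\sur_S(W)\ge1-2e\qquad\text{for every }W\in\{Z,\ Z',\ Z\cup Z'\}.
\]
In case (b), this holds because $v\in W\cap S$ and $|W\setminus S|\le2e$. In case (a), write $W=\{v\}\cup\bigcup_{j\in J}Z_j$ with $\emptyset\ne J\subseteq\{i-1,i\}$, and let $b=\max_{j\in J}|Z_j\setminus S_j|$. Then $|W\setminus S|\le2b$ and $|W\cap S|\ge\max\{1,7b\}$, so $\sur_S(W)\ge1$.

By Lemma~\ref{lem:route}, some route from $s_{i-1}^v$ to $s_i^v$ has all its states of cost at most $2(k+1)-(1-2e)=2k+2e+1$. Finally, $s_{i-1}$ is equal or adjacent to $s_{i-1}^v$, and $s_i$ is equal or adjacent to $s_i^v$.
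\end{proof}

\begin{theorem}\label{th:main}
There is a randomised algorithm that, given a digraph $D$ with $n$ vertices and a bound $\alpha$ on its independence number, runs in time $n^{O(\alpha)}$ and returns an ordering that has width at most $2\pw(D)$ with probability at least $1-2^{-n}$. In particular, the pathwidth of tournaments has a randomised polynomial-time $2$-approximation.
\end{theorem}

\begin{proof}
Run \texttt{Sample} independently $\lceil2n/p\rceil$ times, with $p$ as in Lemma~\ref{lem:sample}, and give the resulting list to \texttt{Assemble}. Fix an optimal ordering. The probability that the list has no container for a given $\Sigma_i$ is at most $\exp(-2n)$. Since $n\exp(-2n)\le2^{-n}$, the theorem follows from Lemma~\ref{lem:assemble}(a).
\end{proof}

\subsection{A deterministic algorithm for semicomplete digraphs}

In a semicomplete digraph, the in-degrees already decide the sides of all but $O(k)$ vertices. This observation underlies the algorithms of~\cite{Pil}, and a similar one is used for degreewidth in~\cite{DIRT}. It allows us to try all pivots.

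\begin{lemma}\label{lem:degree}
Let $D$ be semicomplete, let $\langle v_1,\dots,v_n\rangle$ be an ordering of width $k$, and let $0\le i\le n$. The state given by
\[
X=\{v:d^-(v)<i\},\qquad Z=\{v:i\le d^-(v)<i+k\},\qquad Y=\{v:d^-(v)\ge i+k\}
\]
agrees with $\Sigma_i$ and satisfies $|Z|\le3k$.
\end{lemma}

\begin{proof}
For every $j$, a vertex of $A_j$ has all its in-neighbours in $A_j\cup S_j$, so its in-degree is less than $j+k$. A vertex of $B_j$ receives an arc from every vertex of $A_j$, so its in-degree is at least $j$. Taking $j=i$ proves agreement. It also follows that $Z$ is disjoint from $A_{i-k}$ and from $B_{i+k}$, where we regard these sets as empty if the index is out of range. At most $3k$ vertices lie outside these two sets.
\end{proof}

\begin{theorem}\label{th:det}
For every $0<\varepsilon\le1$, there is a deterministic algorithm that, given a semicomplete digraph $D$, returns an ordering of width at most $(2+\varepsilon)\pw(D)$ in time $n^{O(\log(2/\varepsilon))}$.
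\end{theorem}

\begin{proof}
Let $r=\lceil\log_2(6/\varepsilon)\rceil$. For all $0\le i,k\le n$, take the state defined in Lemma~\ref{lem:degree} and apply to it every sequence of at most $2r$ pivots. Give the resulting $n^{O(r)}$ states to \texttt{Assemble}.

Fix an optimal ordering, let $k=\pw(D)$, and consider the starting state for $i$ and $k$. If $Z\cap A_i$ is nonempty, then by semicompleteness some $v\in Z\cap A_i$ has at least half of $Z\cap A_i$ in $N^-[v]$. A left pivot at $v$ preserves agreement with $\Sigma_i$ and at least halves $|Z\cap A_i|$. Symmetrically, a right pivot at least halves $|Z\cap B_i|$. After at most $r$ pivots of each kind we have $|Z\setminus S_i|\le\lfloor3k/2^r\rfloor\le\varepsilon k/2$. We conclude with Lemma~\ref{lem:assemble}(b).
\end{proof}

\section{An exact algorithm to compute pathwidth}\label{sec:exact}

For $A\subseteq V$, let $\cl(A)=\{v\in V:N^-[v]\subseteq N^-[A]\}$. Then $A\subseteq\cl(A)$ and $N^-[\cl(A)]=N^-[A]$. We say that $A$ is \emph{closed} if $\cl(A)=A$. Restricting the search for an ordering to closed sets is a known device in exact algorithms for pathwidth, see~\cite{KKKTT}. We use containers to show that there are few such sets.

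\begin{lemma}\label{lem:count}
If $D$ has independence number at most $\alpha$, then it has at most $2^kn^{O(\alpha)}$ closed sets $A$ with $f(A)\le k$.
\end{lemma}

\begin{proof}
Consider the following random experiment.
\begin{enumerate}
\item Run \texttt{Sample} to obtain a state $(X,Z,Y)$.
\item Independently for each vertex of $Z$, discard it with probability $3/4$, move it to $X$ with probability $1/8$, and move it to $Y$ with probability $1/8$.
\item While there is an arc from $Y$ to $X$, take one and discard one of its two ends, chosen uniformly at random. Then output $X$.
\end{enumerate}
Let $A$ be a closed set with $f(A)\le k$, and let $(A,S,B)$ be the separation that it defines. We show that $A$ is output with probability at least $p\,2^{-k}$, with $p$ as in Lemma~\ref{lem:sample}. As these events are disjoint for distinct sets $A$, this proves the lemma.

With probability at least $p$, the first step gives a container for $(A,S,B)$. Let $a=|Z\cap S|$ and $b=|Z\setminus S|\le a/7$. The second step discards $Z\cap S$, moves $Z\cap A$ to $X$ and moves $Z\cap B$ to $Y$ with probability $(3/4)^a8^{-b}$. This is at least $2^{-a}$, because $(3/2)^7>8$. After this we have $A\subseteq X\subseteq A\cup S$ and $B\subseteq Y\subseteq B\cup S$.

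Every arc from $Y$ to $X$ now has an end in $S$, and at most $k-a$ vertices of $S$ remain. So the third step discards only vertices of $S$ with probability at least $2^{-(k-a)}$. In that case the inclusions above still hold at the end. Suppose that some $u\in S$ is still in $X$. Since $u\notin\cl(A)$, it has an in-neighbour in $B\subseteq Y$, which contradicts the stopping condition. Hence the output is $A$.
\end{proof}

\begin{theorem}\label{th:exact}
There is a deterministic algorithm that, given a digraph $D$ with $n$ vertices, independence number $\alpha$ and pathwidth $k$, computes an ordering of width $k$ in time $2^kn^{O(\alpha)}$.
\end{theorem}

\begin{proof}
For an integer $w\ge0$, we define an auxiliary digraph on the closed sets $C$ with $f(C)\le w$. It has an arc from $C$ to $\cl(C\cup\{v\})$ for every $v\notin C$ such that $f(C\cup\{v\})\le w$. The head of this arc is indeed a node, since taking the closure does not increase $f$. We claim that $\pw(D)\le w$ if and only if $V$ is reachable from $\emptyset$.

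Given a path from $\emptyset$ to $V$, list for each of its arcs first the vertex $v$ and then the other new vertices of $\cl(C\cup\{v\})$. These other vertices do not enlarge $N^-[C\cup\{v\}]$, so the resulting ordering has width at most $w$.

Conversely, take an ordering $\langle v_1,\dots,v_n\rangle$ of width at most $w$, and let $C_i=\cl(A_i)$. The set $C_{i-1}\cup\{v_i\}$ contains $A_i$ and satisfies $N^-[C_{i-1}\cup\{v_i\}]=N^-[A_i]$. Its closure is therefore $C_i$, and $f(C_{i-1}\cup\{v_i\})\le f(A_i)\le w$. So either $C_i=C_{i-1}$ or there is an arc from $C_{i-1}$ to $C_i$. As $C_0=\emptyset$ and $C_n=V$, this proves the claim.

For $w=0,1,2,\dots$, we explore the auxiliary digraph from $\emptyset$, storing the visited sets in a search tree, until $V$ is reached. Each visited set takes polynomial time, and Lemma~\ref{lem:count} bounds their number.
\end{proof}

\section{Conclusion}

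We showed that the pathwidth of tournaments is NP-hard, that it has a polynomial-time $2$-approximation, and that this ratio is optimal under SSEH. The same ratio holds for every fixed independence number, as does an exact algorithm with running time $2^kn^{O(1)}$.

Our $2$-approximation is randomised, and we did not try to reduce the large exponent of its running time. Is there a deterministic polynomial-time algorithm with ratio exactly $2$? Can the running time be brought down to $g(\alpha)\,n^{O(1)}$ for some function $g$? On the side of lower bounds, it would be interesting to derive Theorem~\ref{th:sse} from $\mathrm{P}\neq\mathrm{NP}$ alone. Lastly, Lemma~\ref{lem:sample} applies to all separations and not only to those of an ordering. Does it lead to optimal ratios for other parameters of tournaments, such as directed treewidth or cycle rank? The latter was recently shown to be fixed-parameter tractable on semicomplete digraphs~\cite{KKL}.

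\end{document}
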